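# The Dedekind–Mertens Lemma and the Identities of Ideal Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the commutative rings whose ideals satisfy some nontrivial homogeneous identity in sum, product and intersection. They are exactly the rings over which the Dedekind–Mertens formula holds with an exponent independent of the polynomials. No finiteness condition is imposed on the ring.

## 1. Introduction

Let $R$ be a commutative ring, and write $c(f)$ for the ideal generated by the coefficients of $f\in R[t]$. By the Dedekind–Mertens Lemma, each $g\in R[t]$ admits an integer $N\ge1$ such that
$$c(fg)\,c(f)^{N-1}=c(f)^Nc(g)\qquad\text{for all } f\in R[t].\tag{1}$$
The least such $N$ is the *Dedekind–Mertens number* $\mu_R(g)$. Heinzer and Huneke [HH2] bounded it by the local number of generators of $c(g)$. Corso, Heinzer and Huneke [CHH] proved a converse over certain Noetherian local rings of large dimension. The case $N=1$ is the problem of Kaplansky and Tsang on Gaussian polynomials; see [T], [GV], [HH1] and [LR].

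These converses belong to a long series of theorems, each saying that one particular formula can hold only over a very special ring. A domain is Prüfer if it satisfies (1) with $N=1$ for all $g$ [T], [G1]. It is also Prüfer if its ideals satisfy any one of
$$A\cap(B+C)=(A\cap B)+(A\cap C),\qquad A(B\cap C)=AB\cap AC,\qquad (A+B)(A\cap B)=AB;$$
see [J] and [G2, §25]. For integrally closed domains, $(A+B)^n=A^n+B^n$ with $n\ge2$ suffices [O], and the identity $(A\cap B)^n=A^n\cap B^n$ is studied in [GG]. A bound on the number of generators of finitely generated ideals forces the integral closure to be Prüfer [G3].

We treat all homogeneous identities at once, over an arbitrary ring, and show that (1) is the common consequence of all of them.

*Homogeneous terms* are built from variables $A_1,A_2,\dots$ of degree one. A product of terms has the sum of their degrees. The sum and the intersection of two terms of degree $d$ have degree $d$. A *homogeneous identity* is an inclusion $p\subseteq q$ between terms of equal degree, and $R$ *satisfies* it if it is true for all ideals of $R$. An equation counts as two inclusions.

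An identity is *nontrivial* if, for each prime field $k$, it fails in some commutative $k$-algebra. We quantify over $k$ because even lattice identities can depend on the characteristic [HC]. Each equation above contains a nontrivial inclusion. For $n\ge2$, the *standard identity*
$$A_1\cdots A_n\subseteq(A_1^2+\cdots+A_n^2)(A_1+\cdots+A_n)^{n-2}\tag{$\mathrm{St}_n$}$$
is also nontrivial.

Local rings are not assumed Noetherian, and $\nu$ denotes the minimal number of generators. We write $R(t)$ for the localization of $R[t]$ at the polynomials of unit content.

**Theorem 1.1.** *The following are equivalent for any commutative ring $R$.*

(a) *$R$ satisfies a nontrivial homogeneous identity.*

(b) *$R$ satisfies $(\mathrm{St}_n)$ for some $n$.*

(c) *There is an $N$ with $\mu_R(g)\le N$ for all $g\in R[t]$.*

(d) *There is an $N$ with $c(f)^NR(t)=f\,c(f)^{N-1}R(t)$ for all $f\in R[t]$.*

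(e) *There is an $N$ with $\nu(I_\mathfrak m^{\,j})\le\nu(I_\mathfrak m)^N$ for all finitely generated ideals $I$, all $j\ge1$ and all maximal ideals $\mathfrak m$.*

(f) *There are $m>j\ge1$ with $\nu(I_\mathfrak m^{\,j})<\binom mj$ for all $m$-generated ideals $I$ and all maximal ideals $\mathfrak m$.*

*If these conditions fail, there is a prime field $k$ such that every homogeneous identity satisfied by $R$ holds in every commutative $k$-algebra. If $R$ contains a field, $k$ is its prime field.*

Thus an integrally closed domain satisfying any nontrivial homogeneous identity is Prüfer (Corollary 5.1). At the other extreme, the ideals of $k[x,y]$ satisfy only those homogeneous identities that hold in all $k$-algebras (Corollary 5.2).

The implication (a) ⇒ (b) is an analogue for ideals of Amitsur's theorem that a PI ring satisfies a power of a standard identity [Am]. The closest predecessor of (f) ⇒ (d) is the theorem of Eakin and Sathaye [ES]. Over a local ring with infinite residue field, it gives $I^j=xI^{j-1}$ for some $x\in I$ when $\nu(I^j)\le j$. Our hypothesis concerns all $m$-generated ideals, but permits far more generators.

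The exponent can be made explicit.

**Theorem 1.2.** *Suppose $R$ satisfies a nontrivial homogeneous identity of degree $n\ge2$ involving only sums and products. Then $R$ satisfies $(\mathrm{St}_n)$, and (c) and (d) hold with $N=n^2\,2^{4n^3}$. If $R/\mathfrak m$ is infinite for every maximal ideal $\mathfrak m$, they hold with $N=n^2\binom{2n-1}{n}$.*

Exponential growth in $n$ is unavoidable (Example 5.3).

The proof has two main parts. In Section 3 we lift a counterexample to a given identity from an arbitrary algebra to multilinear polynomials over $\mathbb Z$. These polynomials can be evaluated in any local ring of suitable residue characteristic that violates a sufficiently high standard identity. In Section 4 we show that a standard identity bounds certain chains in the fiber ring of every finitely generated ideal. Such a bound forces $f$ to generate a reduction of $c(f)R(t)$ with bounded reduction number.

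Section 5 contains consequences and examples. One example shows that the polarized Dedekind–Mertens number of [CHH] can exceed $\mu_R(g)$, which settles a question raised there.

## 2. The standard identities

Homogeneous identities pass to localizations. The identity $(\mathrm{St}_n)$ says that, for all $x_1,\dots,x_n\in R$, the product $x_1\cdots x_n$ is an $R$-linear combination of the non-squarefree monomials of degree $n$ in the $x_i$. It can therefore be checked at maximal ideals, and it implies $(\mathrm{St}_{n+1})$.

The standard identity is suggested by the proof of [CHH, Theorem 2.8], which isolates the coefficient of a product of parameters. For a field $\kappa$, put
$$\Lambda=\kappa[X_1,\dots,X_n]/(X_1^2,\dots,X_n^2).$$

**Lemma 2.1.** *Let $(R,\mathfrak m,\kappa)$ be local. Suppose $x_1,\dots,x_n$ violate $(\mathrm{St}_n)$, and let $I=(x_1,\dots,x_n)$. There is a graded surjection $\psi:\bigoplus_{j\ge0}I^j\to\Lambda$ that extends $R\to\kappa$ and sends $x_i\in I^1$ to $X_i$. In particular, $\nu(I^j)\ge\binom nj$.*

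*Proof.* Let $\rho\in R[X]$ be a form with $\rho(x)=0$. Suppose a squarefree monomial has a unit coefficient in $\rho$, and multiply $\rho$ by the variables missing from that monomial. The result expresses $x_1\cdots x_n$ through non-squarefree monomials, contrary to assumption. So $\rho$ maps to zero in $\Lambda$. ∎

**Lemma 2.2.** *A nontrivial homogeneous identity of degree $n\ge2$ involving only sums and products implies $(\mathrm{St}_n)$.*

*Proof.* Expand both sides as sums of monomials. Some monomial $\prod A_i^{a_i}$ occurs on the left and not on the right. Given $x_1,\dots,x_n$, divide them into blocks of sizes $a_i$, and let $A_i$ be generated by the $i$th block. The left side contains $x_1\cdots x_n$. Each monomial $\prod A_i^{b_i}$ on the right has $b_i>a_i$ for some $i$, so it is generated by non-squarefree monomials. ∎

**Lemma 2.3.** *If $\mu_R(g)\le r$ for all $g\in R[t]$, then $R$ satisfies $(\mathrm{St}_{2r})$.*

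*Proof.* Given $x_1,y_1,\dots,x_r,y_r$, let $I$ be the ideal they generate and $Q$ the ideal generated by their squares. Set
$$f=\sum_{i=1}^r(x_i+y_it)t^{2i},\qquad g=\prod_{i=1}^r(x_i-y_it).$$
Then $c(f)=I$ and $x_1\cdots x_r\in c(g)$. Since $(x_i+y_it)(x_i-y_it)=x_i^2-y_i^2t^2$, we have $c(fg)\subseteq QI^{r-1}$. Hence
$$x_1\cdots x_r\,y_1\cdots y_r\in c(f)^rc(g)=c(f)^{r-1}c(fg)\subseteq QI^{2r-2}.\qquad∎$$

## 3. From an arbitrary identity to a standard one

Intersections are the difficulty here. To place an element in $AB\cap CD$ we need an exact equation $\sum a_ib_i=\sum c_jd_j$ in $R$, while Lemma 2.1 only gives information in a quotient. We therefore solve the required equations over $\mathbb Z$ first.

Terms can be evaluated on additive subgroups of a ring, with $HH'$ the subgroup generated by products. Evaluation preserves inclusions and directed unions. For a ring homomorphism $\phi$ we have $\phi(p(H))\subseteq p(\phi(H))$.

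**Setup 3.1.** Let $B$ be a commutative ring and $C$ a finite set. Take indeterminates $X_{\alpha,b}$ for $\alpha\in C$ and $b\in B$, and define $\pi:\mathbb Z[X]\to B$ by $X_{\alpha,b}\mapsto b$.

For nonempty $T\subseteq C$, let $P_T$ be the group spanned by the monomials $\prod_{\alpha\in T}X_{\alpha,b_\alpha}$. Note that $\pi(P_T)=B$. For a subgroup $H\subseteq B$, put
$$H_T=P_T\cap\pi^{-1}(H).$$
In particular, $0_T$ is the kernel of $\pi$ on $P_T$.

**Lemma 3.2.** *Let $H,H'\subseteq B$ be subgroups with $1\in H'$, and let $|T|=u+v$ with $u,v\ge3$. Then*
$$(HH')_T=\sum H_{T'}H'_{T''},$$
*summed over the partitions $T=T'\sqcup T''$ with $|T'|=u$ and $|T''|=v$.*

*Proof.* The right side is contained in the left, and both have image $HH'$ under $\pi$. It remains to show that the right side contains $0_T$.

Call an element of $P_T$ *elementary* if it has the form $\xi w$, where $\xi\in0_{\{\alpha,\beta\}}$ and $w$ is a monomial in the remaining indices. Fix $\gamma\in T$. Using the binomials
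$$X_{\gamma,b}X_{\delta,b'}-X_{\gamma,bb'}X_{\delta,1},$$
we can write each monomial of $P_T$ as a sum of elementary elements and one monomial of the form $X_{\gamma,b}\prod_{\delta\ne\gamma}X_{\delta,1}$. A combination of monomials of this last form that lies in $0_T$ is itself elementary. So $0_T$ is generated by elementary elements.

Let $\xi w$ be elementary, with $\xi\in0_{\{\alpha,\beta\}}$. Choose $\gamma\in T\setminus\{\alpha,\beta\}$ and apply the same reduction to $w$. This gives
$$w=w^*+\sum_l\eta_lw_l,\qquad w^*=X_{\gamma,b}\prod_{\delta\in T\setminus\{\alpha,\beta,\gamma\}}X_{\delta,1},$$
where $\eta_l\in0_{\{\gamma,\delta_l\}}$ and the $w_l$ are monomials.

For a partition with $\alpha,\beta\in T'$ and $\gamma,\delta_l\in T''$, we have $\xi\eta_lw_l\in0_{T'}0_{T''}$. For a partition with $\alpha,\beta,\gamma\in T'$, we have $\xi w^*\in0_{T'}\prod_{\delta\in T''}X_{\delta,1}$. The last product lies in $H'_{T''}$ because $1\in H'$. Thus $\xi w$ lies in the right side. ∎

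**Theorem 3.3.** *Let $p\subseteq q$ be a homogeneous identity that fails in some algebra over the prime field $k$. There is an $M$ such that $(\mathrm{St}_M)$ holds in every local ring that satisfies $p\subseteq q$ and has residue characteristic $\operatorname{char}k$. If $k=\mathbb Q$, the same $M$ also works in all but finitely many positive residue characteristics.*

*Proof.* Let $d$ be the degree of the identity, and suppose it fails for ideals $J_i$ of a $k$-algebra $B_0$. Put $B=B_0[y]$ and $V_i=k+J_iy$.

Let $r$ be a term of degree $e$. By induction, $r(V)$ is a graded $k$-subspace of $B$ that contains $1$, vanishes above degree $e$, and has $r(J)y^e$ as its part of degree $e$. So there is an element $b_0\in p(V)\setminus q(V)$.

*Lifting to $\mathbb Z$.* Use Setup 3.1 with $|C|=3d$, and let $G_i=\sum_{|T|=3}(V_i)_T$. We claim that
$$r(V)_T\subseteq r(G)\qquad\text{whenever } r \text{ has degree } e\le d\text{ and }|T|=3e.$$
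For variables this is the definition. For intersections, use $(H\cap H')_T=H_T\cap H'_T$. For sums, use $(H+H')_T=H_T+H'_T$, which follows from $\pi(P_T)=B$. For products, use Lemma 3.2.

Choose $\omega\in P_C$ with $\pi(\omega)=b_0$. By the claim, $\omega\in p(G)$. This remains true after replacing the $G_i$ by suitable finitely generated subgroups, which we now do. Then $\omega$ and the $G_i$ involve only finitely many of the indeterminates. Call them $X_1,\dots,X_M$, with $M\ge2$.

*Detecting the failure.* For a field $\kappa$, let $G_i^\kappa$ be the span of the image of $G_i$ in
$$\Lambda_\kappa=\kappa[X_1,\dots,X_M]/(X_1^2,\dots,X_M^2).$$
Let $E=k[\epsilon_\alpha:\alpha\in C]/(\epsilon_\alpha^2:\alpha\in C)$, and define $\theta:\Lambda_k\to B\otimes_kE$ by $X_{\alpha,b}\mapsto b\otimes\epsilon_\alpha$. Then $\theta(G_i^k)\subseteq V_i\otimes E$, and hence $\theta(q(G^k))\subseteq q(V)\otimes E$. But $\theta(\omega)=b_0\otimes\prod_\alpha\epsilon_\alpha$ is not in this subspace. Therefore
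$$\omega\notin q(G^\kappa)\tag{2}$$
for $\kappa=k$. By extension of scalars, (2) holds for every field $\kappa\supseteq k$.

Suppose $k=\mathbb Q$. Computing $q(G^{\mathbb Q})$ and testing (2) take finitely many Gaussian eliminations, starting from integer data. These have the same outcome modulo almost every prime. So (2) holds in all but finitely many characteristics.

*Evaluating in $R$.* Let $(R,\mathfrak m,\kappa)$ be a local ring for which (2) holds, and suppose $x_1,\dots,x_M$ violate $(\mathrm{St}_M)$. Let $I=(x_1,\dots,x_M)$, and let $A_i\subseteq I^3$ be the ideal generated by the values at $x$ of the elements of $G_i$. Since $\omega\in p(G)$, we have $\omega(x)\in p(A)$.

Let $\psi$ be the map of Lemma 2.1. By induction, a term $r$ of degree $e$ satisfies $r(A)\subseteq I^{3e}$, and the degree $3e$ part of $\psi$ maps $r(A)$ into $r(G^\kappa)$. Now (2) shows that $\omega(x)\notin q(A)$. Thus $R$ violates $p\subseteq q$. ∎

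## 4. Bounding the Dedekind–Mertens number

Fix $n\ge2$. Let $F$ be a standard graded algebra over a field $K$. For subspaces of $F$, products and powers denote spans of products.

**Definition 4.1.** A *chain of length $L$* in $F$ is a sequence of subspaces
$$0=U_0\subseteq U_1\subseteq\cdots\subseteq U_L$$
of a single component $F_e$, $e\ge1$, such that $U_j^n\not\subseteq U_{j-1}F_{(n-1)e}$ for $1\le j\le L$.

Each step of a chain can be used to destroy one relation.

**Lemma 4.2.** *Suppose $F_e$ contains a chain of length $L$. Let $\mathcal P\subseteq K[X_1,\dots,X_w]$ be a space of forms of degree $n$ with $\dim\mathcal P\le L$. There is an $x\in(F_e)^{\oplus w}$ such that $\rho(x)\ne0$ for every $\rho\in\mathcal P$ in which a squarefree monomial occurs.*

*Proof.* For each $j$, choose $z_{j1},\dots,z_{jn}\in U_j$ and a linear functional $\lambda_j$ on $F_{ne}$ such that
$$\lambda_j(U_{j-1}F_{(n-1)e})=0,\qquad\lambda_j(z_{j1}\cdots z_{jn})\ne0.$$
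Start with $x^{(L+1)}=0$. For $j=L,\dots,1$ we construct $x^{(j)}$ by adding elements of $U_j$ to the entries of $x^{(j+1)}$. Put
$$\mathcal P_j=\{\rho\in\mathcal P:\lambda_l(\rho(x^{(j)}))=0\text{ for all }l\ge j\},\qquad\mathcal P_{L+1}=\mathcal P.$$
For $l>j$, such additions do not change the value of $\lambda_l(\rho(x))$. Hence $\mathcal P_j\subseteq\mathcal P_{j+1}$.

If no squarefree monomial occurs in a member of $\mathcal P_{j+1}$, take $x^{(j)}=x^{(j+1)}$. Otherwise let $X_{i_1}\cdots X_{i_n}$ occur in $\rho\in\mathcal P_{j+1}$. For $a\in K^n$, let $x(a)$ be obtained from $x^{(j+1)}$ by adding $a_hz_{jh}$ to the entry $i_h$, for $1\le h\le n$.

Then $\lambda_j(\rho(x(a)))$ is a polynomial in $a$ of degree at most $n$, and its coefficient of $a_1\cdots a_n$ is nonzero. Up to sign, that coefficient is the alternating sum of the values on $\{0,1\}^n$. So one of these values is nonzero (a simple case of [Al]). Taking the corresponding $x(a)$ as $x^{(j)}$ gives $\mathcal P_j\ne\mathcal P_{j+1}$.

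Since $\dim\mathcal P\le L$, no squarefree monomial occurs in a member of $\mathcal P_1$. Take $x=x^{(1)}$. ∎

**Lemma 4.3.** *Let $(R,\mathfrak m,\kappa)$ be a local ring satisfying $(\mathrm{St}_n)$. Let $I$ be a finitely generated ideal, with fiber ring $F=\bigoplus_jI^j/\mathfrak mI^j$.*

(i) *$F$ has no chain of length $\binom{2n-1}n$.*

(ii) *For any field $K\supseteq\kappa$, the algebra $F\otimes_\kappa K$ has no chain of length $2^{4n^3}$.*

*Proof.* Lifting to $I^e$ shows that a product of $n$ elements of $F_e$ is a $\kappa$-linear combination of the non-squarefree monomials of degree $n$ in those elements. Statement (i) follows from Lemma 4.2, applied to the space of all forms of degree $n$ in $n$ variables.

There are at most $w^{n-1}$ non-squarefree monomials of degree $n$ in $w$ variables. So we also obtain
$$\dim W^n\le(\dim W)^{n-1}\qquad\text{for every }\kappa\text{-subspace }W\subseteq F_e.\tag{3}$$

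For (ii), put $m=2^{4n^2}$ and suppose $F_e\otimes K$ contains a chain of length $m^n$. Apply Lemma 4.2 to the span of the $m^n$ monomials $X_{1a_1}\cdots X_{na_n}$, where $1\le a_i\le m$. We obtain $nm$ elements $x_{ia}\in F_e\otimes K$ whose products $x_{1a_1}\cdots x_{na_n}$ are linearly independent.

Fix $\kappa$-bases of $F_e$ and $F_{ne}$. The independence is witnessed by a minor. This minor is a nonzero polynomial over $\kappa$ in the coordinates of the $x_{ia}$, of degree at most $m^{n-1}$ in each coordinate. There is an extension $\kappa'/\kappa$ of degree at most $4n^3$ having more than $m^{n-1}$ elements, and the polynomial does not vanish identically on $\kappa'$. So we may take the $x_{ia}$ in $F_e\otimes\kappa'$.

These elements lie in $W\otimes\kappa'$ for a $\kappa$-subspace $W\subseteq F_e$ of dimension at most $4n^4m$. By (3), $m^n\le(4n^4m)^{n-1}$. Hence
$$m\le(4n^4)^{n-1}\le2^{4n(n-1)}<m,$$
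a contradiction. ∎

**Theorem 4.4.** *Let $F$ be a standard graded algebra over an infinite field $K$, with no chain of length $L\ge2$. Let $f\in F_1[t]$ be a polynomial whose coefficients span $F_1$, and put $N=n^2L$. Then $F_N=f(s)F_{N-1}$ for some $s\in K$.*

*Proof.* Put $M_0=n+n(n-1)(L-1)$. We first prove the following claim.

$(*)$ *If $M\ge M_0$ and $\lambda$ is a nonzero functional on $F_M$, then $\lambda(f(s)^nF_{M-n})=0$ for only finitely many $s\in K$.*

Suppose the set $\Omega$ of such $s$ is infinite. By the Vandermonde determinant, $f(\Omega)$ spans $F_1$. Start with $U_0=0$. As long as $F_n\ne U_{j-1}F_{n-1}$, there are $n$ elements of $f(\Omega)$ whose product lies outside $U_{j-1}F_{n-1}$. Adjoin them to $U_{j-1}$ to obtain $U_j$.

This builds a chain, so it stops after at most $L-1$ steps. Thus $F_n=UF_{n-1}$, where $U$ is spanned by $f(s_1),\dots,f(s_a)$ with $s_i\in\Omega$ and $a\le n(L-1)$. It follows that $F_M=U^{M-n+1}F_{n-1}$. Since $M-n+1>a(n-1)$, we get $F_M=\sum_if(s_i)^nF_{M-n}$. Hence $\lambda=0$, which proves $(*)$.

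Now suppose $F_N\ne f(s)F_{N-1}$ for every $s\in K$. We choose $z_j=f(s_j)$ in turn for $j=1,\dots,L$. For each, we pick a nonzero functional $\lambda_j$ on $F_N$ that vanishes on $z_jF_{N-1}$. We require that
$$\lambda_i\big((z_{i+1}\cdots z_j)^nF_{N-n(j-i)}\big)\ne0\qquad\text{for all }i\le j.\tag{4}$$
For $i<j$, condition (4) at the previous stage provides a nonzero functional on $F_M$, where
$$M=N-n(j-1-i)\ge N-n(L-2)\ge M_0.$$
By $(*)$, only finitely many values of $s_j$ are excluded. So the choices can be made.

Define subspaces of $F_{L-1}$ by
$$U_0=0,\qquad U_j=z_{j+1}\cdots z_L\,F_{j-1}\quad(1\le j\le L).$$
Then $U_{j-1}\subseteq U_j$ and $U_{j-1}\subseteq z_jF$. On the other hand, (4) shows that $\lambda_j$ does not vanish on
$$U_j^nF_{N-n(L-1)}=(z_{j+1}\cdots z_L)^nF_{N-n(L-j)}.$$
So $U_j^n\not\subseteq z_jF$. The $U_j$ therefore form a chain of length $L$, a contradiction. ∎

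*Proof of Theorems 1.1 and 1.2.* Recall that $R(t)$ is faithfully flat over $R$. Its maximal ideals are the ideals $\mathfrak mR(t)$ with $\mathfrak m$ maximal in $R$, and the corresponding localizations are the rings $R_\mathfrak m(t)$ [G2, §33].

(b) ⇒ (d). We may assume $(R,\mathfrak m,\kappa)$ is local and satisfies $(\mathrm{St}_n)$. Let $F$ be the fiber ring of $c(f)$. Take $K=\overline\kappa$ and $L=2^{4n^3}$; if $\kappa$ is infinite, we may instead take $K=\kappa$ and $L=\binom{2n-1}n$. Put $N=n^2L$.

Multiplication by the image of $f$ is a map $F_{N-1}[t]\to F_N[t]$. By Lemma 4.3 and Theorem 4.4, it becomes surjective after some specialization $t\mapsto s\in K$. It is therefore surjective over $\kappa(t)$. Nakayama's lemma over $R(t)$ gives (d).

(d) ⇒ (c). For $a\in c(f)^N$ and $g\in R[t]$, we have
$$ag\in c(f)^{N-1}fg\,R(t)\subseteq JR(t),\qquad J=c(f)^{N-1}c(fg).$$
A polynomial of unit content is a nonzerodivisor on $(R/J)[t]$, so $ag\in JR[t]$. Hence $c(f)^Nc(g)\subseteq J$, which is (1).

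Together with Lemma 2.2, these two steps prove Theorem 1.2.

(c) ⇒ (b). This is Lemma 2.3.

(d) ⇒ (e). Work over $R_\mathfrak m$ and write $I=c(f)$. For $j\ge N$ we have $I^jR(t)=f^{j-N}I^NR(t)$, so $\nu(I^j)\le\nu(I^N)\le\nu(I)^N$. For $j<N$ the bound is clear.

(e) ⇒ (f). Take $j=N+1$ and $m$ large.

(f) ⇒ (b). By Lemma 2.1, $(\mathrm{St}_m)$ holds at every maximal ideal.

(b) ⇒ (a). The standard identities are nontrivial.

Finally, suppose (b) fails. For each $M\ge2$, choose a maximal ideal $\mathfrak m_M$ at which $(\mathrm{St}_M)$ fails. If some residue characteristic occurs for infinitely many $M$, let $k$ be its prime field. Otherwise let $k=\mathbb Q$.

Suppose an identity satisfied by $R$ failed in some $k$-algebra. By Theorem 3.3, one fixed standard identity would hold at $\mathfrak m_M$ for infinitely many $M$. This is impossible, since each standard identity implies the later ones. This proves the last assertion of Theorem 1.1, and with it (a) ⇒ (b). ∎

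## 5. Consequences and examples

Dade, Taussky and Zassenhaus [DTZ] showed that, in an order of a number field, a fixed power of every nonzero ideal is invertible over its ring of multipliers. Among all domains, this property characterizes the existence of an identity.

**Corollary 5.1.** *A domain $D$ satisfies a nontrivial homogeneous identity if and only if there is an $r\ge1$ such that $I^r$ is invertible over $(I^r:I^r)$ for every nonzero finitely generated ideal $I$. In that case the integral closure $\overline D$ is Prüfer. In particular, an integrally closed domain satisfies a nontrivial homogeneous identity if and only if it is Prüfer.*

*Proof.* Write $I=c(f)$, $H=I^r$ and $E=(H:H)$, with the colon taken in the fraction field.

Suppose (d) holds with $N=r+1$. By flatness, $E'=E\otimes_DD(t)$ is the ring of multipliers of $HD(t)$. So (d) gives $IE'=fE'$. Since $E'$ is faithfully flat over $E$, the ideal $IE$ is invertible, and so is $H=(IE)^r$.

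Conversely, suppose $H$ is invertible over $E$. Then $IE$ is invertible, and cancelling in the Dedekind–Mertens formula gives $c(fg)E=I\,c(g)E$. Multiplying by $H=HE$ yields (1) with $N=r+1$.

Since $E\subseteq\overline D$, the ideal $I\overline D$ is invertible. Every nonzero finitely generated ideal of $\overline D$ is isomorphic to one of this form, so $\overline D$ is Prüfer. Finally, a Prüfer domain has the stated property with $r=1$. ∎

**Corollary 5.2.** *A Noetherian local ring satisfies a nontrivial homogeneous identity if and only if its dimension is at most one. Let $R$ be an algebra over a prime field $k$ that is either Noetherian of dimension at least two, or an integrally closed domain that is not Prüfer. Then a homogeneous identity holds in $R$ if and only if it holds in every commutative $k$-algebra.*

*Proof.* In a Noetherian local ring of dimension at most one, the number of generators of ideals is bounded [S, Chapter 3]. So (f) holds.

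A Noetherian ring of dimension at least two has a two-dimensional localization. Two parameters of that localization are analytically independent, so they generate an ideal with $\nu(I^j)=j+1$ for all $j$. This violates (e), so no standard identity holds. The remaining assertions follow from Theorem 1.1 and Corollary 5.1. ∎

**Example 5.3.** Let $n\ge4$ and $e=\binom n{\lfloor n/2\rfloor}-1$, and put $R=\mathbb Q[\![s^e,\dots,s^{2e-1}]\!]$. Every ideal of $R$ is generated by $e$ elements, so $R$ satisfies $(\mathrm{St}_n)$ by Lemma 2.1. By [CHH, Example 5.4], some $g\in R[t]$ has $\mu_R(g)=e$. Thus the exponent in Theorem 1.2 must grow exponentially with $n$.

**Example 5.4.** The conditions of Theorem 1.1 are governed neither by dimension nor by a bound on numbers of generators. The ring $k[X_1,X_2,\dots]/(X_1,X_2,\dots)^n$ satisfies $(\mathrm{St}_n)$, although its finitely generated ideals need arbitrarily many generators. In $\mathbb F_2[X_1,X_2,\dots]/(X_1^2,X_2^2,\dots)$ every nonunit has square zero, yet every standard identity fails.

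The *polarized Dedekind–Mertens number* $\widetilde\mu_R(g)$ of [CHH] is the least $r$ such that
$$\sum_{i=1}^rc(f_ig)\prod_{j\ne i}c(f_j)=c(g)\prod_{j=1}^rc(f_j)\qquad\text{for all }f_1,\dots,f_r\in R[t].\tag{5}$$
Its equality with $\mu_R(g)$ is asked about in [CHH, §1] and proved there under dimension restrictions. It fails in general.

**Example 5.5.** Let $V=\mathbb Q^4$ with basis $e_1,\dots,e_4$. Define symmetric bilinear forms $\beta_0,\beta_1,\beta_2$ on $V$ by
$$\beta(t)=\beta_0+\beta_1t+\beta_2t^2=\begin{pmatrix}2&0&1&t\\0&2&t&t^2\\1&t&2&0\\t&t^2&0&2\end{pmatrix}.$$
Let $P=\operatorname{Sym}(V)/(V)^3$. Make
$$W=\mathbb Qz_0\oplus\mathbb Qz_1\oplus\mathbb Qz_2\oplus V^*\oplus\mathbb Q\omega$$
a $P$-module by setting $vz_i=\beta_i(v,-)$, $v\phi=\phi(v)\omega$ and $v\omega=0$, for $v\in V$ and $\phi\in V^*$. Let $R=P\ltimes W$ be the idealization, an Artinian local ring, and let $g=z_0+z_1t+z_2t^2$. Then $\mu_R(g)=2$ and $\widetilde\mu_R(g)=3$.

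*Proof.* We have $uvg=\beta(t)(u,v)\,\omega$ for $u,v\in V$. If $f$ has a unit coefficient, then $c(fg)=c(g)$. Otherwise let $\bar f\in V[t]$ be the component of $f$ in $V[t]$. Then $c(f)^2c(g)\subseteq\mathbb Q\omega$, and this ideal is zero if $\bar f=0$.

If $\bar f\neq0$, let $u$ be its lowest nonzero coefficient and $a$ the corresponding coefficient of $f$. The polynomial $afg$ has $\beta_0(u,u)\omega$ as a coefficient. Since $\beta_0$ is positive definite, $\omega\in c(f)c(fg)$. Hence $\mu_R(g)\le2$.

Now take $f_1=e_2-e_1t$ and $f_2=e_4-e_3t$. The matrix shows that $c(f_2)c(f_1g)=0=c(f_1)c(f_2g)$, whereas $e_1e_3z_0=\omega\neq0$. So (5) fails for $r=2$, and hence also for $r=1$. As (5) for $r=1$ is (1) for $N=1$, we get $\mu_R(g)=2$. Finally, $\widetilde\mu_R(g)\le3$ by [CHH, Theorem 2.5]. ∎

**Remark 5.6.** Homogeneity is essential in Theorem 1.1. The ideal $ABC$ is integral over $A^3+B^3+C^3$. So the Briançon–Skoda theorem [LS] gives
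$$(ABC)^2\subseteq A^3+B^3+C^3$$
in $k[x,y]$, although this inclusion fails in $k[x,y,z]$.

We have not characterized the rings satisfying an inhomogeneous identity, or an identity involving colon ideals. We also do not know whether the conditions of Theorem 1.1 force the polarized numbers $\widetilde\mu_R(g)$ to be bounded.
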